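\documentclass[12pt,journal,final,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\tN}{\tilde{N}}

\begin{document}

\title{Sharper Converses for Coded Caching\\ with Nonuniform Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A server delivers files over a shared link to cache-equipped users, whose
requests follow a known popularity distribution. The smallest expected load
of the link was previously known to within a factor $55$. We determine it to
within a factor $2.48$ for every popularity distribution and all system
parameters, and to within a factor approaching $2$ for large systems. For
large systems in which even the least popular file is requested often enough,
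we reduce the factor to $\pi/2$ asymptotically. This improves on the best known
factor even for uniform popularity. In the same regime, we show that coded
caching with uncoded placement is asymptotically optimal among all linear
schemes.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the caching network of Maddah-Ali and Niesen~\cite{mn14}, a server holding
$N$ files broadcasts to $K$ users, each of which can store the equivalent of
$M$ files. The caches are filled before the requests are known. Their contents
later serve as side information, so that one coded transmission can help many
users at once. This paper is concerned with the smallest \emph{expected} rate
$R^\star$ of the broadcast when some files are more popular than others.

Niesen and Maddah-Ali~\cite{nm17} approached this problem by splitting the
library into $L$ groups of similar popularity. Their scheme is optimal to
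within a factor $864L$ in rate and a factor $L$ in memory, where $L$ grows
with the spread of the popularities. Ji et al.~\cite{ji17} showed that two
groups suffice for order optimality under Zipf popularities. Zhang, Lin, and
Wang~\cite{zlw18} extended this to all popularities. They obtained a rate of at
most $87R^\star+2$, improved to $55R^\star$ in the journal version of their
paper. Deng and Dong refined the lower bound~\cite{dd19} and studied uncoded
placement~\cite{dd21}, but we know of no smaller universal factor.

Much more is known for uniform popularity. There the factor $72$
of~\cite{nm17} was reduced to $4.7$ in~\cite{wlg16}, to $2.507$
in~\cite{wbw17}, and to $2.00884$ by Yu, Maddah-Ali, and
Avestimehr~\cite{yma19}. For large $N$, the last paper gives a factor $2$, and
the exact rate if $K\le5$. The optimum is also known if the placement is
required to be uncoded~\cite{wtp20,yma18}. For linear schemes with coded
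placement, stronger bounds were found for $N=K=3$ in~\cite{cx20}.

We show that a two-group scheme has rate at most $2.48R^\star$ for every
popularity distribution, with no additive term and no extra memory. For
$M\ge2$, its rate is also at most $(2+4/M^2)(R^\star+1)$.

\begin{example}
Let $K=1000$ and $M=100$. Suppose there are $10^4$ files of popularity
$9\cdot10^{-5}$ and $10^6$ files of popularity $10^{-7}$. Coded caching of the
first group needs rate at most $99$. Sending the other requests uncoded adds
at most $100$ on average. A factor of $55$ leaves open whether some other
scheme brings this total of $199$ below $4$. The results here show that every
scheme needs rate more than $98$.
\end{example}

We then go below the factor $2$. Call a system \emph{heavily loaded} if $M$,
$N/M$, and $KMp_n$ are all large, for every file popularity $p_n$. Coded
caching then achieves rate about $N/M$. Even for uniform popularity, the
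converse of~\cite{yma19} gives only about half of this. We prove that every
scheme needs about $(2/\pi)N/M$ or more, and that every linear scheme needs
about $N/M$. These two results are asymptotic. For small systems with uniform
popularity, the factor of~\cite{yma19} remains better than ours.

Section~\ref{sec:problem} fixes the model, and Section~\ref{sec:background}
recalls the known results that we use. Section~\ref{sec:results} states and
discusses the theorems, and Section~\ref{sec:conclusion} concludes. The proofs
are in the appendices.

\section{Problem Setting}
\label{sec:problem}

We use the model of~\cite{nm17}. The files $W_1,\dots,W_N$ are independent and
uniformly distributed strings of $F$ bits, and $W$ denotes the whole library.
In the placement phase, user $k\in\{1,\dots,K\}$ stores an arbitrary function
$Z_k$ of $W$ of at most $MF$ bits. We assume $0<M<N$.

In the delivery phase, the users make independent requests $d_1,\dots,d_K$.
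Each request equals $n$ with probability $p_n$, where $p_1\ge\dots\ge p_N>0$.
Given the request vector $d$, the server broadcasts a function $X_d$ of $W$ of
$R_dF$ bits. User $k$ must recover $W_{d_k}$ from $d$, $X_d$, and $Z_k$. The
\emph{expected rate} of the scheme is $\E(R_d)$. We write $R^\star$ for the
infimum of the expected rates achievable for all large $F$. Our lower bounds
are proved for exact recovery. Fano's inequality extends them to vanishing
error probability in the usual way.

A scheme is \emph{linear} if the files are vectors over a finite field and all
$Z_k$ and $X_d$ are linear functions of $W$. The caches may mix different
files. We write $R^\star_{\mathrm{lin}}$ for the optimal expected rate among
linear schemes.

We often choose users, files, or request vectors at random, always
independently of $W$. Entropies are then computed for each fixed value of
these choices and averaged.

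\section{Background on Coded Caching}
\label{sec:background}

We need two known achievable rates. First, if $t=KM/N$ is an integer, the
scheme of~\cite{mn14} serves every request vector at rate
\begin{equation}
\label{eq:mn}
\frac{K-t}{1+t}.
\end{equation}
Second, consider a library of $n\ge M$ files and any number of users. The
refinement in~\cite{yma18} of the schemes of~\cite{mn14,mn15} serves every
request vector at rate at most
\begin{equation}
\label{eq:yma}
\frac{n-M}{M}\Bigl(1-\bigl(1-M/n\bigr)^n\Bigr)
\end{equation}
in the limit of large $F$; see also~\cite[Section~IV]{yma19}. Both schemes are
linear and have uncoded placement.

The converses in~\cite{wbw17,yma19} start from the following inequality.
Suppose that under $d$ the users $u_1,\dots,u_j$ request the files
$n_1,\dots,n_j$. Then
\begin{equation}
\label{eq:chain}
H(X_d)\ge\sum_{k=1}^{j}
H\bigl(W_{n_k}\bigm|Z_{u_1},\dots,Z_{u_k},W_{n_1},\dots,W_{n_{k-1}}\bigr).
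\end{equation}
To see this, condition $X_d$ successively on
$Z_{u_1},W_{n_1},Z_{u_2},W_{n_2},\dots$. Conditioning on a cache does not
increase its entropy. Conditioning on $W_{n_k}$ lowers it by the $k$th term
of~\eqref{eq:chain}, because $X_d$ and $Z_{u_k}$ determine $W_{n_k}$.

\section{Theoretical Results}
\label{sec:results}

The scheme we analyze is the two-group scheme of~\cite{ji17,zlw18}, combined
with the delivery of~\cite{yma18}. The only other change is the threshold for
small caches. Set
\begin{equation*}
\theta_M\triangleq
\begin{cases}
1-M/4 & \text{for } M\le2,\\
1/M & \text{for } M\ge2,
\end{cases}
\end{equation*}
and let $N_1$ be the number of files with $Kp_n\ge\theta_M$.

If $N_1\ge\max\{M,2\}$, all memory is used for coded caching of these $N_1$
files, and any other requested file is sent uncoded. In this case put
$\theta^\star\triangleq\theta_M$. Otherwise, the scheme uses the
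highest-popularity first (HPF) rule. Every user stores the first $MF$ bits of
$(W_1,W_2,\dots)$, and the missing part of each requested file is sent once.
In this case put $\theta^\star\triangleq\min\{1,Kp_{\lceil M\rceil}\}$.

Both cases are described by the concave function
\begin{equation*}
f(\theta)\triangleq\sum_{n=1}^N\min\{Kp_n,\theta\}-\theta M.
\end{equation*}
Define $r\triangleq f(\theta^\star)$.

\begin{theorem}
\label{thm:upper}
For all $N$, $K$, $M$, and all popularities, the scheme above achieves expected
rate at most $r$. Hence $R^\star\le R^\star_{\mathrm{lin}}\le r$.
\end{theorem}

This follows quickly from~\eqref{eq:yma}. Our first main result is a converse
in terms of the same quantity.

\begin{theorem}
\label{thm:lower}
For all $N$, $K$, $M$, and all popularities,
\begin{equation*}
R^\star\ge\frac{7(1-e^{-2})}{15}\,r\ge\frac{r}{2.48}.
\end{equation*}
If $M\ge2$, then also
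\begin{equation*}
R^\star\ge\frac{r}{2+4/M^2}-1.
\end{equation*}
\end{theorem}

The proof does not split the library into groups or round the popularities.
It selects users one at a time in such a way that no file is selected with
large conditional probability. Popular and unpopular files are then charged to
the same cache memory in a single application of~\eqref{eq:chain}.

\begin{example}[\emph{Range of the Ratio $r/R^\star$}]
\label{eg:range}
Let $M\ge2$. For $K=1$, the scheme is HPF and $r$ is its exact rate. This rate
is optimal by~\cite[Appendix~A]{nm17}, so $r=R^\star$. For uniform popularity
with $N=KM$, we have $r=K-1$, while~\eqref{eq:mn} gives $R^\star\le(K-1)/2$.
The constant $2$ in the second bound of Theorem~\ref{thm:lower} is therefore
the best possible for $r$.
\end{example}

In the second half of Example~\ref{eg:range}, all files lie exactly at the
threshold $KMp_n=1$. Files well above the threshold admit a stronger converse.

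\begin{theorem}
\label{thm:heavy}
For every $\varepsilon>0$ there is a constant $C$ with the following property.
Suppose that $M\ge C$ and that $KMp_{N_0}\ge C$ for some $N_0$ with
$CM\le N_0\le N$. Then
\begin{equation*}
R^\star\ge\Bigl(\frac{2}{\pi}-\varepsilon\Bigr)\frac{N_0}{M}.
\end{equation*}
\end{theorem}

The constant $C$ given by the proof is very large. The theorem places no
restriction on the scheme. It rests on the fact that suitable bundles of
broadcasts stay correlated with the caches for as long as part of the library
is unknown. For linear schemes, the remaining factor can be removed.

\begin{theorem}
\label{thm:linear}
Let $N\ge K$ and $t\triangleq KM/(N-K+1)$. For every linear scheme, the average
of $R_d$ over the request vectors with distinct entries is at least
$(K-t)/(1+t)$.

Moreover, Theorem~\ref{thm:heavy} holds for $R^\star_{\mathrm{lin}}$ with
$2/\pi$ replaced by $1$, whether or not $N\ge K$.
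\end{theorem}

\begin{example}[\emph{Uniform File Popularity}]
\label{eg:uniform}
Let $M$, $N/M$, and $KM/N$ tend to infinity. Then $r=N/M-1$, and
Theorems~\ref{thm:upper}, \ref{thm:heavy}, and~\ref{thm:linear} with $N_0=N$
give
\begin{equation}
\label{eq:heavy}
r\le\bigl(\pi/2+o(1)\bigr)R^\star,
\qquad
r=\bigl(1+o(1)\bigr)R^\star_{\mathrm{lin}}.
\end{equation}
The peak rate of a scheme is at least its expected rate, and $N/M-1$ is
achievable for every request vector. So~\eqref{eq:heavy} holds for the optimal
peak rates too.

Alternatively, fix $K$ and an integer value of $KM/N$, and let $N\to\infty$.
The requests are then distinct with probability tending to one. By
Theorem~\ref{thm:linear}, $R^\star_{\mathrm{lin}}$ converges to~\eqref{eq:mn}.
In this limit the scheme of~\cite{mn14} is thus exactly optimal among linear
schemes, for any number of users.
\end{example}

\begin{example}[\emph{Zipf File Popularity}]
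Let $p_n$ be proportional to $n^{-\alpha}$. For every $\alpha$,
Theorem~\ref{thm:lower} gives the factor $2.48$, and the factor $2+o(1)$ as $M$
and $r$ grow. For fixed $\alpha<1$ we have $p_N\ge(1-\alpha)/N$. Hence
\eqref{eq:heavy} holds in the same regime as in Example~\ref{eg:uniform}.
\end{example}

Theorems~\ref{thm:upper}--\ref{thm:linear} are proved in
Appendices~\ref{sec:upper}--\ref{sec:linear}, in that order.

\section{Conclusions}
\label{sec:conclusion}

One explicit formula gives the optimal expected rate to within a factor
$2.48$, whatever the popularities. In heavily loaded systems, coded placement
can asymptotically gain at most a factor $\pi/2$, and linear coded placement
gains nothing to first order. We do not know whether Theorem~\ref{thm:heavy}
holds with constant $1$ for nonlinear schemes. It is also open whether a factor
below $2$ holds for all parameters. By Example~\ref{eg:range}, this would
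require an upper bound finer than $r$.

\appendices

\section{Proof of Theorem~\ref{thm:upper}}
\label{sec:upper}

Suppose first that $N_1\ge\max\{M,2\}$. Give a dummy request in the first
group to each user whose request lies outside it, and apply~\eqref{eq:yma} with
$n=N_1$. The resulting rate is at most $\theta_M(N_1-M)$. This is clear for
$M\ge2$. For $M\le2$, it follows from Bernoulli's inequality
$(1-M/N_1)^{N_1/2}\ge1-M/2$. The uncoded transmissions add at most
$\sum_{n>N_1}Kp_n$ in expectation. The total is $f(\theta_M)$.

In the other case, let $m=\lceil M\rceil$. File $n$ is requested with
probability at most $\min\{1,Kp_n\}$. So HPF has expected rate at most
\begin{equation*}
(m-M)\min\{1,Kp_m\}+\sum_{n>m}\min\{1,Kp_n\}=f(\theta^\star).
\end{equation*}
\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}

In this appendix, entropies are in units of $F$ bits. Fix $\theta\in(0,1]$ with
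$f(\theta)>0$, and put
\begin{equation*}
a_n\triangleq\min\{Kp_n,\theta\},\qquad
x\triangleq\sum_na_n,\qquad
\tN\triangleq x/\theta,\qquad
s\triangleq\max\{1,\lfloor x\rfloor\}.
\end{equation*}
The real number $\tN$ acts as an effective library size. Note that
$x\le\min\{K,\tN\}$ and $f(\theta)=x(1-M/\tN)$.

Consider the Markov chain on $\{0,\dots,s\}$ that starts at $0$, moves from
$j<s$ to $j+1$ with probability $(x-\theta j)/K$, and otherwise stays where it
is. Let $\sJ$ be its state after $K$ steps. Finally, put
$Q(j)\triangleq(x-j)(x-1-j)$. We use three claims.

\begin{claim}
\label{cl:select}
For every scheme of expected rate $R$, there are numbers $\epsilon_k\in[0,1/k]$
with
\begin{equation}
\label{eq:budget}
(\tN-k+1)\epsilon_k\le M-\sum_{i<k}\epsilon_i,\qquad 1\le k\le s,
\end{equation}
such that $R\ge\E(G(\sJ))$, where $G(j)\triangleq\sum_{k=1}^j(1-k\epsilon_k)$.
\end{claim}

Here $\sJ$ counts the selected users, and $G(j)$ is the rate needed for $j$ of
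them. The next claim bounds $G$ by a parabola.

\begin{claim}
\label{cl:parabola}
Suppose that $x>2$ and that
\begin{equation}
\label{eq:cond}
M\le\tfrac12
\qquad\text{or}\qquad
\theta\le\min\Bigl\{\tfrac78,\ \bigl(M+\tfrac1{4M}\bigr)^{-1}\Bigr\}.
\end{equation}
Then $G(j)\ge\frac12f(\theta)\bigl(1-Q(j)/Q(0)\bigr)$ for $0\le j\le s$.
\end{claim}

The last claim accounts for the randomness of $\sJ$.

\begin{claim}
\label{cl:drift}
If $x>2$, then $\E(Q(\sJ))/Q(0)\le\min\{e^{-2},\ \theta^2+1/(x-1)\}$.
\end{claim}

We first derive the theorem. Let $\kappa\triangleq(1-e^{-2})/2$. The function
$G$ is nondecreasing. So if $x\le2$, Claim~\ref{cl:select} gives
\begin{equation*}
R^\star\ge\Pp(\sJ\ge1)(1-M/\tN)\ge\frac{1-e^{-x}}{x}f(\theta)
\ge\kappa f(\theta).
\end{equation*}
If $x>2$, we combine the three claims. Altogether,
\begin{equation}
\label{eq:kappa}
R^\star\ge\kappa f(\theta)
\quad\text{whenever $x\le2$ or~\eqref{eq:cond} holds.}
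\end{equation}

It remains to choose $\theta$. For $M>1/2$ we have $\theta_M\le7/8$. Let
$c_M\triangleq\theta_M(M+1/(4M))$. For $M\ge2$, we have
$c_M=1+1/(4M^2)\le17/16$. For $M\le2$, with $\delta\triangleq2-M$,
\begin{equation*}
c_M=\frac{17}{16}-\frac{\delta}{4}\Bigl(\delta-\frac1{2M}\Bigr).
\end{equation*}
For $M\in[1/2,1]$, we have $\delta\ge1$ and the bracket is at least $1/2$, so
$c_M<1$. For $M\in[1,3/2]$, the bracket is positive. For $M\in[3/2,2]$, we get
$c_M\le17/16+\delta(1/3-\delta)/4\le17/16+1/144$. Thus $c_M\le15/14$ for all
$M\ge1/2$.

Suppose that $\theta^\star\le\theta_M$. Then $\theta=\frac{14}{15}\theta^\star$
satisfies~\eqref{eq:cond}. Since $f$ is concave and $f(0)=0$, we have
$f(\theta)\ge\frac{14}{15}r$. By~\eqref{eq:kappa},
$R^\star\ge\frac{14}{15}\kappa r$, which is the first bound.

Suppose instead that $\theta^\star>\theta_M$. Then HPF is used and
$\lceil M\rceil\le N_1<\max\{M,2\}$, which forces $N_1=1$ and $M\le1$. Let
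$T\triangleq\sum_{n>1}Kp_n$. For $\theta\in[\theta_M,\theta^\star]$, we have
$x=\theta+T$ and $f(\theta)=\theta(1-M)+T$. If $T\le1$, then~\eqref{eq:kappa}
applies to $\theta^\star$ itself. If $T>1$, it applies to $\theta_M$, because
$M\le1/2$ or $c_M<1$. In that case
\begin{equation*}
r-f(\theta_M)\le M(1-M)/4\le1/16\le f(\theta_M)/16.
\end{equation*}
Either way, $R^\star\ge\frac{16}{17}\kappa r\ge\frac{14}{15}\kappa r$.

For the second bound, let $M\ge2$, so that $\theta^\star\le1/M$. Take
$\theta=\theta^\star/c_M$. This satisfies~\eqref{eq:cond}, and
$r\le c_Mf(\theta)$. If $x\le2$, then $r\le2c_M\le2+4/M^2$ and the bound is
trivial. If $x>2$, the three claims and $f(\theta)\le x\le2(x-1)$ give
\begin{equation*}
R^\star\ge\frac{f(\theta)}2\Bigl(1-\theta^2-\frac1{x-1}\Bigr)
\ge\frac{1-1/M^2}{2+1/(2M^2)}\,r-1
\ge\frac{r}{2+4/M^2}-1.
\end{equation*}
\hfill\IEEEQED

\subsection{Proof of Claim~\ref{cl:select} (Sequential Selection Argument)}

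Discarding requests at random in order to flatten the popularities is an idea
of~\cite{nm17}, developed further in~\cite{zlw18}. We use an adaptive version.

Inspect the users in a uniformly random order. Suppose that $j<s$ users have
been selected so far, and let $B$ be the set of their requests. If the next
user requests $n\in B$, skip it. If it requests $n\notin B$, select it with
probability
\begin{equation*}
\frac{a_n}{Kp_n}\cdot\frac{x-\theta j}{\sum_{m\notin B}a_m}.
\end{equation*}
Both factors are at most one. Stop selecting once $s$ users have been selected.

Each inspection results in a selection with probability $(x-\theta j)/K$,
regardless of $B$. So the number of selected users is distributed as $\sJ$.
Given that a selection occurs, it is of file $n\notin B$ with probability
\begin{equation}
\label{eq:hazard}
\frac{a_n}{\sum_{m\notin B}a_m}\le\frac{\theta}{x-\theta j}=\frac1{\tN-j}.
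\end{equation}
The sequence of inspected requests is independent of the order of inspection.
The selected users and files can therefore be generated from three independent
objects: the number $\sJ$, files $n_1,\dots,n_s$ drawn successively according
to~\eqref{eq:hazard}, and a uniformly random list of distinct users
$u_1,\dots,u_s$. The first $\sJ$ entries of each list are the selected ones.

Write $Z^k\triangleq(Z_{u_1},\dots,Z_{u_k})$ and
$W^k\triangleq(W_{n_1},\dots,W_{n_k})$, and set
\begin{equation*}
\epsilon_k\triangleq\tfrac1kI(W_{n_k};Z^k\mid W^{k-1}),\qquad
m_k\triangleq\tfrac1kH(Z^k\mid W^{k-1}).
\end{equation*}
Averaging~\eqref{eq:chain} gives $R\ge\E(G(\sJ))$. Since the files are
independent, for every fixed set $B$,
\begin{equation*}
\sum_{n\notin B}I(W_n;Z^k\mid W_B)\le H(Z^k\mid W_B).
\end{equation*}
With~\eqref{eq:hazard}, this yields $(\tN-k+1)\epsilon_k\le m_k$. By Han's
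inequality, the entropy per element of a uniformly random subset of variables
does not increase with the size of the subset. Hence
$m_{k+1}\le\frac1kH(Z^k\mid W^k)=m_k-\epsilon_k$. As $m_1\le M$, we
obtain~\eqref{eq:budget}. \hfill\IEEEQED

\subsection{Proof of Claim~\ref{cl:parabola}}

The case $j=0$ is trivial, so fix $1\le j\le s$. For $1\le k\le j$ let
\begin{equation*}
v_k\triangleq\frac{k+(k+1)+\dots+j}{\tN-k+1}.
\end{equation*}
We first show that
\begin{equation}
\label{eq:delay}
G(j)\ge j-\lambda M\quad\text{for every }\lambda\ge\max_kv_k.
\end{equation}
This is the counterpart for our selection of~\cite[Theorem~2]{yma19}.

Put $M_k\triangleq M-\sum_{i<k}\epsilon_i$, which is nonnegative for $k\le j+1$
by~\eqref{eq:budget}. For $\lambda<k\le j$, we prove
$\sum_{i=k}^ji\epsilon_i\le v_kM_k$ by downward induction, with $v_{j+1}=0$. By
the induction hypothesis, the sum is at most
$k\epsilon_k+v_{k+1}(M_k-\epsilon_k)$. This increases with $\epsilon_k$, since
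$v_{k+1}\le\lambda<k$. At the largest value $\epsilon_k=M_k/(\tN-k+1)$ allowed
by~\eqref{eq:budget}, it equals $v_kM_k$. This completes the induction. Each
remaining term has $k\le\lambda$ and is at most $\lambda\epsilon_k$. Adding the
two parts gives $\sum_{k\le j}k\epsilon_k\le\lambda M$, which
is~\eqref{eq:delay}.

Now let $\sigma\triangleq(j-1)/(x-1)\in[0,1]$ and
\begin{equation*}
\lambda\triangleq\frac{j\sigma}{2M}+\frac{j(2-\sigma)}{2\tN}.
\end{equation*}
Then
$j-\lambda M=(1-M/\tN)j(1-\sigma/2)=\frac12f(\theta)(1-Q(j)/Q(0))$.
So it suffices to check that $v_{i+1}\le\lambda$ for $0\le i<j$. This
inequality is equivalent to $i(2\lambda-1-i)\le\Delta$, where
\begin{equation*}
\Delta\triangleq2\lambda\tN-j(j+1)=j\sigma x\Bigl(\frac1{\theta M}-1\Bigr).
\end{equation*}

If $M\le1/2$, then $\Delta\ge j\sigma x\ge j(j-1)$. Hence
\begin{equation*}
\lambda\ge\frac{j}{\tN}\cdot j\ge\frac{j-i}{\tN-i}\cdot\frac{j+i+1}{2}=v_{i+1}.
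\end{equation*}
Under the second condition in~\eqref{eq:cond}, we use $x>2$ to get
\begin{equation*}
j(2-\sigma)=\frac{j(2x-1-j)}{x-1}\le\frac{(x-1/2)^2}{x-1}
\le x+\frac14\le\frac{8x}7\le\tN.
\end{equation*}
Thus $2\lambda-1\le j\sigma/M$, and
\begin{equation*}
i(2\lambda-1-i)\le\frac{(j\sigma)^2}{4M^2}\le\frac{j\sigma x}{4M^2}\le\Delta.
\end{equation*}
\hfill\IEEEQED

\subsection{Proof of Claim~\ref{cl:drift}}

In a state $j<s$, the expected decrease of $Q$ in one step is
\begin{equation*}
2(x-1-j)\frac{x-\theta j}{K}\ge\frac2KQ(j).
\end{equation*}
In state $s$ the decrease is zero. This is again at least $2Q(s)/K$, because
$Q(s)\le0$. Since $K\ge x>2$, we get
$\E(Q(\sJ))\le(1-2/K)^KQ(0)\le e^{-2}Q(0)$.

Below state $s$, the chain moves up with probability at least $x(1-\theta)/K$.
It can therefore be coupled with a binomial variable $\mathsf{B}$ with
parameters $K$ and $x(1-\theta)/K$ so that $\sJ\ge\min\{s,\mathsf{B}\}$. On the
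integers, $Q$ is nonincreasing up to $s$ and has its minimum there. Hence
\begin{equation*}
\E(Q(\sJ))\le\E(Q(\mathsf{B}))
=\theta^2x^2-\theta x+\operatorname{Var}(\mathsf{B})
\le\theta^2x(x-1)+x.
\end{equation*}
Dividing by $Q(0)=x(x-1)$ finishes the proof. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:heavy}}
\label{sec:heavy}

Throughout, $o(1)$ refers to $C\to\infty$ and is uniform over all systems
satisfying the hypotheses of the theorem. We again use three claims. The first
reduces the problem to uniform popularity.

\begin{claim}
\label{cl:uniform}
Let $C\ge4$ and $1\le s\le\sqrt{C}N_0/M$. Let $R'$ be the infimum of the
expected rates of schemes for $s$ users, $N_0$ files, and cache size $M$, under
independent uniform requests. Then $R^\star\ge(1-2/\sqrt{C})R'$. The same holds
if the $s$ requests are drawn uniformly without replacement, and also if both
sides are restricted to linear schemes.
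\end{claim}

From now on we work in the system with independent uniform requests. We
normalize entropies so that its library has $H(W)=1$. An \emph{observation} is
a function of $W$ that is itself chosen at random, independently of $W$. A
\emph{copy} of an observation is obtained by repeating this choice
independently, with the same $W$.

Call two independently chosen observations $Y$ and $Z$
\emph{$(\beta,\eta)$-linked} if
\begin{equation*}
I(Y;Z\mid P)\ge\beta\bigl(H(W\mid P)-\eta\bigr)
\end{equation*}
whenever $P$ consists of finitely many, possibly zero, further copies of $Y$
and $Z$.

\begin{claim}
\label{cl:pin}
If $Y$ and $Z$ are $(\beta,\eta)$-linked with $\beta>0$ and $0\le\eta<1$, then
\begin{equation*}
H(Y)H(Z)\ge\frac2\pi\,\beta(1-\eta)^2.
\end{equation*}
\end{claim}

That conditioning on a few random variables weakens the dependence among the
others is the principle behind the pinning and correlation rounding
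lemmas~\cite{mon08,rt12}. Claim~\ref{cl:pin} is a version for two families of
variables, with the constant that we need.

The third claim finds linked observations in any caching scheme. Fix
$\eta<1/5$ with $1/\eta$ a positive integer, and put
\begin{equation*}
L\triangleq\eta^{-3},\qquad
g\triangleq\lceil\eta N_0/M\rceil,\qquad
\alpha\triangleq1-(1-1/N_0)^g,\qquad
s\triangleq Lg.
\end{equation*}
Both $g/N_0$ and $\alpha$ equal $(1+o(1))\eta/M$, and $s\le\sqrt{C}N_0/M$ for
large $C$.

\begin{claim}
\label{cl:link}
Let $C$ be large enough in terms of $\eta$. Suppose that a scheme for the $s$
users has expected rate $\gamma N_0/M$ with $\gamma\le1$. Then there are $b>0$
and $\bigl((1-\eta)b\alpha,\,5\eta\bigr)$-linked observations $Y$ and $Z$ with
\begin{equation*}
H(Y)\le b(\gamma/M+\eta\alpha),\qquad H(Z)\le gM/N_0.
\end{equation*}
\end{claim}

Substitute Claim~\ref{cl:link} into Claim~\ref{cl:pin} and divide by $b\alpha$.
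Every scheme for the $s$ users then has either $\gamma>1$ or
\begin{equation*}
\gamma+\eta^2+o(1)\ge\frac2\pi(1-\eta)(1-5\eta)^2.
\end{equation*}
Choose $\eta$ small and then $C$ large. The theorem follows from
Claim~\ref{cl:uniform}. \hfill\IEEEQED

\subsection{Proof of Claim~\ref{cl:uniform}}

Inspect the users in order until $s$ of them have been selected. A user
requesting $n\le N_0$ is selected with probability $C/(KMp_n)\le1$. In the
version without replacement, skip it if file $n$ has been selected before. The
selected requests have the required distribution. They are independent of the
times at which the selections occur.

Since $s\le N_0/\sqrt{C}\le N_0/2$, each inspection succeeds with probability
at least $CN_0/(2KM)$. With an unlimited supply of users, the expected number
of inspections would be at most $2sKM/(CN_0)\le2K/\sqrt{C}$. By Markov's
inequality, $K$ users suffice with probability at least $1-2/\sqrt{C}$.

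For any set of $s$ users, the original scheme induces a scheme for the smaller
system. Set the files beyond $N_0$ to zero, and send the shortest broadcast
among the request vectors that agree with the $s$ given requests. This
preserves linearity. Hence, given that a particular set of $s$ users is
selected, the expected rate is at least $R'$. \hfill\IEEEQED

\subsection{Proof of Claim~\ref{cl:pin} (Convexity Argument)}

Let $P$ consist of $i$ copies of $Y$ and $k$ copies of $Z$, and put
$w(i,k)\triangleq H(W\mid P)$. Then $w(i,k)-w(i+1,k)=H(Y\mid P)$. This lies in
$[0,H(Y)]$ and is nonincreasing in $i$. The same holds in the second variable,
with $Z$ in place of $Y$. Moreover,
\begin{equation*}
w(i,k)-w(i+1,k)-w(i,k+1)+w(i+1,k+1)=I(Y;Z\mid P)\ge\beta(w(i,k)-\eta).
\end{equation*}
In particular, $H(Y)$ and $H(Z)$ are positive.

Let $c\triangleq\sqrt{H(Y)H(Z)/\beta}$. Define a function $u$ on
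$[0,\infty)^2$ by placing the value $w(i,k)-\eta$ at the point
$(iH(Y)/c,\,kH(Z)/c)$ and interpolating bilinearly. Each cell has area
$\beta$. So $u$ is bounded, is convex in each variable separately, and
satisfies
\begin{equation}
\label{eq:pde}
-c\le\partial_1u\le0,\qquad
-c\le\partial_2u\le0,\qquad
\partial_1\partial_2u\ge u
\end{equation}
in the sense of distributions. These properties are preserved by averaging $u$
over small positive translations with a smooth weight. They are also preserved
by averaging $u(a,b)$ with $u(b,a)$. We may therefore assume that $u$ is smooth
and symmetric, with $u(0,0)$ arbitrarily close to $1-\eta$.

Put $\psi(b)\triangleq u(b,b)$ and $\rho(b)\triangleq-\partial_1u(b,b)$, so
that $\psi'=-2\rho$. Convexity in the first variable gives
\begin{equation*}
-\partial_1u(0,b)\ge\rho(b),\qquad u(0,b)\ge\psi(b)+b\rho(b).
\end{equation*}
By~\eqref{eq:pde}, for every $b\ge0$,
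\begin{equation}
\label{eq:axis}
c\ge-\partial_1u(0,b)+\int_0^b\partial_1\partial_2u(0,v)\,dv
\ge\rho(b)+\int_0^b\bigl(\psi(v)+v\rho(v)\bigr)\,dv.
\end{equation}

We average~\eqref{eq:axis} over $b$ with the help of
\begin{equation*}
\phi(b)\triangleq\int_0^\infty t\,e^{-bt-t^2/2}\,dt.
\end{equation*}
We have $\phi(0)=1$, $\phi'(0)=-\sqrt{\pi/2}$, and $\phi''>0$. At infinity,
$\phi=O(b^{-2})$ and $\phi'=O(b^{-3})$. Integration by parts in $t$ shows that
$\phi''-b\phi'=2\phi$. Multiply~\eqref{eq:axis} by $\phi''(b)$ and integrate.
By Fubini's theorem,
\begin{equation*}
c\sqrt{\pi/2}
\ge\int_0^\infty\bigl((\phi''-b\phi')\rho-\phi'\psi\bigr)\,db
=-\int_0^\infty(\phi\psi)'\,db
=u(0,0).
\end{equation*}
Hence $c^2\ge(2/\pi)(1-\eta)^2$, as claimed. \hfill\IEEEQED

\subsection{Proof of Claim~\ref{cl:link} (Resampling Argument)}

Split the users into $L$ blocks of $g$ users each. In this subsection, $Z_\ell$
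denotes the joint cache content of block $\ell$, $d_\ell$ its requests, and
$W_{d_\ell}$ the files it requests. Let $Z$ be $Z_\ell$ for a uniformly random
block $\ell$. Then $H(Z)\le gM/N_0=\eta+o(1)$. For large $C$, we also have
$H(W_{d_\ell})\le2\alpha$ and $H(X_d)\le\gamma/M\le2\alpha/\eta$.

Each file belongs to $W_{d_\ell}$ with probability $\alpha$. So if $V$ is an
observation chosen independently of $d_\ell$, the chain rule gives
\begin{equation}
\label{eq:fresh}
H(W_{d_\ell}\mid V)\ge\sum_n\alpha H(W_n\mid V,W_1,\dots,W_{n-1})
=\alpha H(W\mid V).
\end{equation}

A broadcast is correlated with $Z_\ell$ once $W_{d_\ell}$ is known. To make
revealing these files cheap, we bundle many broadcasts in which most blocks
repeat their requests.

Let $A\ge(2L+2^{L+1}/\eta)/\eta$ be a fixed integer, and let
$b_j\triangleq A^{L+1-j}$. Draw a request vector $d$. For each set $T$ of
blocks, let $S_T$ consist of $b_{|T|}$ broadcasts. Their request vectors agree
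with $d$ outside $T$ and are redrawn on $T$, all independently. Define
\begin{equation*}
Y_T^-\triangleq
\bigl((W_{d_\ell})_{\ell\notin T},\,(S_{T'})_{T'\supsetneq T}\bigr),
\qquad
Y_T\triangleq(Y_T^-,S_T).
\end{equation*}
The choice of $Y_T$ depends on $d$ only outside $T$. For $|T|=j<L$, our choice
of $A$ gives
\begin{align}
H(Y_T^-)&\le2L\alpha+2^Lb_{j+1}\cdot2\alpha/\eta\le\eta\alpha b_j,
\label{eq:overhead}\\
H(Y_T)&\le b_j(\gamma/M+\eta\alpha)=o(1).
\label{eq:size}
\end{align}

Let $P$ be any observation chosen independently of all this, and put
$h(T)\triangleq H(X_d\mid P,Y_T)$. Let $J\triangleq\eta^{-2}$. Fix $T$ with
$|T|=j<J$, fix $\ell\notin T$, and write $T'\triangleq T\cup\{\ell\}$.

Given the requests outside $T$, the vector $d$ and the request vectors in $S_T$
are independent and identically distributed. They are also independent of the
choice of $Y_T^-$. The chain rule therefore gives
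\begin{equation}
\label{eq:without}
H(Y_T\mid P)\ge H(S_T\mid P,Y_T^-)\ge b_jh(T).
\end{equation}
On the other hand, $Y_T^-$ contains both $Y_{T'}$ and $W_{d_\ell}$. Hence
\begin{align}
H(Y_T\mid P,Z_\ell)
&\le H(Y_T^-)+b_jH(X_d\mid P,Z_\ell,Y_{T'},W_{d_\ell})\notag\\
&\le\eta\alpha b_j+b_j\bigl(h(T')-H(W_{d_\ell}\mid P,Z_\ell,Y_{T'})\bigr).
\label{eq:with}
\end{align}
The last step uses~\eqref{eq:overhead} and the fact that $X_d$ and $Z_\ell$
determine $W_{d_\ell}$. The choice of $(P,Z_\ell,Y_{T'})$ is independent of
$d_\ell$. By~\eqref{eq:fresh} and~\eqref{eq:size}, for large $C$,
\begin{equation*}
H(W_{d_\ell}\mid P,Z_\ell,Y_{T'})
\ge\alpha\bigl(H(W\mid P)-H(Z_\ell)-H(Y_{T'})\bigr)
\ge\alpha\bigl(H(W\mid P)-2\eta\bigr).
\end{equation*}
Subtracting~\eqref{eq:with} from~\eqref{eq:without} now yields
\begin{equation}
\label{eq:step}
\frac{1}{b_j}I(Y_T;Z_\ell\mid P)
\ge\alpha\bigl(H(W\mid P)-3\eta\bigr)-\bigl(h(T')-h(T)\bigr).
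\end{equation}

Let $I_j$ be the average of $I(Y_T;Z_\ell\mid P)$ over sets $T$ of size $j$ and
blocks $\ell\notin T$. Under this average, $T'$ is a uniformly random set of
size $j+1$. So the last term of~\eqref{eq:step} telescopes when we sum over
$0\le j<J$. Its total is at most $H(X_d)\le2\alpha/\eta=2\eta\alpha J$. Thus
\begin{equation*}
\frac1J\sum_{j=0}^{J-1}\frac{I_j}{b_j}
\ge\alpha\bigl(H(W\mid P)-5\eta\bigr).
\end{equation*}

Finally, choose $j\in\{0,\dots,J-1\}$ with probability $b/(Jb_j)$, where $b$ is
the normalizing constant. Choose $T$ uniformly among the sets of size $j$, and
let $Y\triangleq Y_T$. The bound on $H(Y)$ follows from~\eqref{eq:size}. The
block defining $Z$ lies outside $T$ with probability at least $1-J/L=1-\eta$,
and mutual information is nonnegative. Therefore
\begin{equation*}
I(Y;Z\mid P)\ge(1-\eta)\sum_{j=0}^{J-1}\frac{b}{Jb_j}I_j
\ge(1-\eta)b\alpha\bigl(H(W\mid P)-5\eta\bigr).
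\end{equation*}
\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:linear}}
\label{sec:linear}

Identify each file, cache, and broadcast with the space of linear forms on the
library that it determines. Normalize dimensions so that $\dim W_n=1$. Then
$W=W_1\oplus\dots\oplus W_N$, $\dim Z_k\le M$, and $\dim X_d\le R_d$. The
decoding requirement is $W_{d_k}\subseteq X_d+Z_k$.

We use a form of the Harder--Narasimhan filtration~\cite{hn75}, and prove the
properties we need. Let $V$ be a nonzero space with subspaces $A_1,\dots,A_K$.
For $\lambda\ge0$, let
\begin{equation*}
\Phi(\lambda)\triangleq\max_{U\subseteq V}
\Bigl(\sum_k\dim(A_k\cap U)-\lambda\dim U\Bigr).
\end{equation*}
Let $V(\lambda)$ be a maximizing subspace of largest dimension, and put
\begin{equation*}
e_V(\lambda)\triangleq\sum_k\bigl(\dim A_k-\dim(A_k\cap V(\lambda))\bigr).
\end{equation*}

\begin{claim}
\label{cl:slope}
There is a random variable $\tau\in[0,K]$ with
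$\E(\tau)=\sum_k\dim A_k/\dim V$ such that, for all but finitely many
$\lambda>0$,
\begin{equation*}
\dim V(\lambda)=\Pp(\tau>\lambda)\dim V,\qquad
e_V(\lambda)=\E\bigl(\tau\mathbf{1}\{\tau\le\lambda\}\bigr)\dim V.
\end{equation*}
In particular, $\int_0^\infty e_V(\lambda)\lambda^{-2}\,d\lambda\le\dim V$.
\end{claim}

The last inequality also holds for $V=0$, where $e_V=0$.

Fix a request vector $d$ with distinct entries. We apply the construction to
two kinds of spaces. The first is $X\triangleq X_d$, with the subspaces
$Y_k\triangleq X\cap(Z_k+W_{d_k})$. For the second, let $B$ be a set of $K-1$
files. Let $\pi_B$ be the quotient map from $W$ onto
$V_B\triangleq W/\sum_{n\in B}W_n$, and equip $V_B$ with the subspaces
$\pi_B(Z_k)$. Its dimension is $N'\triangleq N-K+1$.

\begin{claim}
\label{cl:contain}
Let $j$ be a user and $B=\{d_k:k\ne j\}$. Then
$\pi_B(X(\lambda+1))\subseteq V_B(\lambda)$ for all $\lambda>0$.
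\end{claim}

The point of this claim is that $V_B(\lambda)$ does not depend on $d_j$.
Consider the space
\begin{equation*}
D_{B,j}\triangleq V_B\big/\bigl(V_B(\lambda)+\pi_B(Z_j)\bigr).
\end{equation*}
Since $W_{d_j}\subseteq Y_j+Z_j$, the image of $Y_j$ in $D_{B,j}$ contains the
image of $W_{d_j}$. By Claim~\ref{cl:contain}, the image of
$Y_j\cap X(\lambda+1)$ is zero. So the $j$th term of $e_X(\lambda+1)$ is at
least the dimension of the image of $W_{d_j}$ in $D_{B,j}$.

Now let $d$ be uniform among the vectors with distinct entries. For each $j$,
the set $B$ is uniform, and $d_j$ is uniform among the $N'$ files outside $B$.
The images of these $N'$ files span $D_{B,j}$. Thus, with $B$ a uniformly random
set of $K-1$ files,
\begin{align*}
\E\bigl(e_X(\lambda+1)\bigr)
&\ge\frac1{N'}\,\E\Bigl(\sum_j\dim D_{B,j}\Bigr)\\
&=\frac1{N'}\,\E\Bigl(K\bigl(N'-\dim V_B(\lambda)\bigr)-e_{V_B}(\lambda)\Bigr)\\
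&=\E\bigl((K-\tau)\mathbf{1}\{\tau\le\lambda\}\bigr)
\end{align*}
for all but finitely many $\lambda$. Here $\tau$ is the variable that
Claim~\ref{cl:slope} attaches to $V_B$, so $\E(\tau)\le KM/N'=t$. Applying
Claim~\ref{cl:slope} to $X$, we obtain
\begin{equation*}
\E(R_d)\ge\int_0^\infty\frac{\E(e_X(\lambda+1))}{(\lambda+1)^2}\,d\lambda
\ge\E\Bigl(\frac{K-\tau}{1+\tau}\Bigr)
\ge\frac{K-t}{1+t}.
\end{equation*}
The last step holds because $(K-\tau)/(1+\tau)$ is convex and decreasing in
$\tau$. This proves the first statement.

For the second, apply Claim~\ref{cl:uniform} for linear schemes, without
replacement, and with $s=\lfloor\sqrt{C}N_0/M\rfloor$. Then $s/N_0=o(1)$. For
$s$ users and $N_0$ files, we have $t=(1+o(1))sM/N_0$, so $t\to\infty$ and
$t/s=o(1)$. The first statement gives
\begin{equation*}
R^\star_{\mathrm{lin}}\ge(1-o(1))\frac{s-t}{1+t}=(1-o(1))\frac{N_0}{M}.
\end{equation*}
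\hfill\IEEEQED

\subsection{Proof of Claim~\ref{cl:slope}}

The function $\Phi$ is convex and piecewise linear, and it vanishes for
$\lambda\ge K$. Away from its finitely many breakpoints,
$\Phi'(\lambda)=-\dim V(\lambda)$. Hence $-\Phi'/\dim V$ is the tail function
of a random variable $\tau\in[0,K]$, and
$\Phi(\lambda)=\E((\tau-\lambda)^+)\dim V$. The formulas in the claim follow
from $\Phi(0)=\sum_k\dim A_k$ and
$e_V(\lambda)=\Phi(0)-\Phi(\lambda)-\lambda\dim V(\lambda)$. The integral
equals $\Pp(\tau>0)\dim V$. \hfill\IEEEQED

\subsection{Proof of Claim~\ref{cl:contain}}

Write $X'\triangleq X(\lambda+1)$, $U\triangleq V_B(\lambda)$, and
$A_k\triangleq\pi_B(Z_k)$. Let $X''\triangleq X'\cap\pi_B^{-1}(U)$ and
$U'\triangleq U+\pi_B(X')$. The map $\pi_B$ induces an isomorphism from
$X'/X''$ to $U'/U$. Call their common dimension $\delta$.

For $k\ne j$, we have $\pi_B(Y_k)\subseteq A_k$, because $d_k\in B$. So
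$(Y_k\cap X')/(Y_k\cap X'')$ embeds into $(A_k\cap U')/(A_k\cap U)$. For $k=j$,
the first of these quotients has dimension at most $\delta$. Since $X'$ is a
maximizer for the parameter $\lambda+1$,
\begin{align*}
(\lambda+1)\delta
&\le\sum_k\bigl(\dim(Y_k\cap X')-\dim(Y_k\cap X'')\bigr)\\
&\le\delta+\sum_k\bigl(\dim(A_k\cap U')-\dim(A_k\cap U)\bigr).
\end{align*}
Thus $U'$ is also a maximizer for $V_B$ and the parameter $\lambda$. As $U$ has
the largest dimension among these maximizers, $U'=U$. \hfill\IEEEQED

\begin{thebibliography}{16}

\bibitem{mn14}
M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,''
\emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

\bibitem{nm17}
U.~Niesen and M.~A. Maddah-Ali, ``Coded caching with nonuniform demands,''
\emph{IEEE Trans. Inf. Theory}, vol.~63, no.~2, 2017; arXiv:1308.0178.

\bibitem{ji17}
M.~Ji, A.~M. Tulino, J.~Llorca, and G.~Caire, ``Order-optimal rate of caching
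and coded multicasting with random demands,'' \emph{IEEE Trans. Inf. Theory},
vol.~63, no.~6, 2017.

\bibitem{zlw18}
J.~Zhang, X.~Lin, and X.~Wang, ``Coded caching under arbitrary popularity
distributions,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~1, 2018.
Conference version in \emph{Proc. ITA}, 2015.

\bibitem{dd19}
Y.~Deng and M.~Dong, ``Fundamental structure of optimal cache placement for
coded caching with nonuniform demands,'' arXiv:1912.01082.

\bibitem{dd21}
Y.~Deng and M.~Dong, ``Memory-rate tradeoff for caching with uncoded placement
under nonuniform random demands,'' arXiv:2103.09925.

\bibitem{wlg16}
C.-Y. Wang, S.~H. Lim, and M.~Gastpar, ``A new converse bound for coded
caching,'' arXiv:1601.05690.

\bibitem{wbw17}
C.-Y. Wang, S.~Saeedi Bidokhti, and M.~Wigger, ``Improved converses and gap
results for coded caching,'' arXiv:1702.04834.

\bibitem{yma19}
Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the rate-memory
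tradeoff in cache networks within a factor of 2,'' \emph{IEEE Trans. Inf.
Theory}, vol.~65, no.~1, 2019; arXiv:1702.04563.

\bibitem{wtp20}
K.~Wan, D.~Tuninetti, and P.~Piantanida, ``An index coding approach to caching
with uncoded cache placement,'' arXiv:2001.04810.

\bibitem{yma18}
Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``The exact rate-memory tradeoff
for caching with uncoded prefetching,'' \emph{IEEE Trans. Inf. Theory},
vol.~64, no.~2, 2018; arXiv:1609.07817.

\bibitem{cx20}
D.~Cao and Y.~Xu, ``Characterizing linear memory-rate tradeoff of coded
caching: The $(N,K)=(3,3)$ case,'' arXiv:2005.05548.

\bibitem{mn15}
M.~A. Maddah-Ali and U.~Niesen, ``Decentralized coded caching attains
order-optimal memory-rate tradeoff,'' \emph{IEEE/ACM Trans. Netw.}, vol.~23,
no.~4, 2015.

\bibitem{mon08}
A.~Montanari, ``Estimating random variables from random sparse observations,''
\emph{Eur. Trans. Telecommun.}, vol.~19, no.~4, 2008.

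\bibitem{rt12}
P.~Raghavendra and N.~Tan, ``Approximating CSPs with global cardinality
constraints using SDP hierarchies,'' in \emph{Proc. ACM-SIAM SODA}, 2012.

\bibitem{hn75}
G.~Harder and M.~S. Narasimhan, ``On the cohomology groups of moduli spaces of
vector bundles on curves,'' \emph{Math. Ann.}, vol.~212, 1975.

\end{thebibliography}

\end{document}
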